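\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pB}{\mathsf{B}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\at}[1]{\xrightarrow{#1}}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\es}{\mathtt{e}}
\newcommand{\lo}{{\ell o}}
\newcommand{\lev}{{\ell\ell}}
\newcommand{\toe}{\to_{\es}}
\newcommand{\toi}{\to_{\neg\es}}

\title{Factorization and Normalization, by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Accattoli, Faggian and Guerrieri proved factorization and normalization theorems for four reductions of the $\lambda$-calculus: head, weak call-by-value, leftmost-outermost, and least-level. We derive all of them from one fact: reduction sequences can be sorted according to the positions of their steps. The proof is an insertion sort, and it is the same for call-by-name and call-by-value. It uses no parallel reduction, no residuals, and no auxiliary inductive relation. Each of the four reductions is then captured by a one-line function on positions.
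\end{abstract}

\section{Introduction}

A $\lambda$-term usually has several redexes, and an evaluator contracts only some of them. Two kinds of theorem say that nothing is lost by this choice. \emph{Factorization} says that in any computation the chosen steps can be performed before all the others. \emph{Normalization} says that the chosen steps terminate whenever a result can be reached at all.

Accattoli, Faggian and Guerrieri \cite{AFG19} establish both properties for head ($h$), weak call-by-value ($w$), leftmost-outermost ($\lo$), and least-level ($\lev$) reduction. The definitions are recalled in Sects.~\ref{s:head}--\ref{s:ll}. Each of these reductions $\toe$ comes with a reduction $\toi$, which contracts the redexes that $\toe$ does not. Their results add up to the following statement.

\begin{theorem}[Main theorem of \cite{AFG19}]\label{t:main}
Let $\es\in\{h,w,\lo,\lev\}$. Let $\to$ be $\beta_v$ reduction if $\es=w$, and $\beta$ reduction otherwise.
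\begin{enumerate}
\item \emph{Factorization}: if $t\to^* s$ then $t\toe^*\cdot\toi^* s$.
\item \emph{Normalization}: if $t\to^* s$ and $s$ is $\toe$-normal, then there is no infinite $\toe$-sequence from $t$.
\end{enumerate}
Moreover, $\to_\lo$ and $\to_\lev$ have the same normal forms as $\beta$ reduction, so they are normalizing reductions for $\beta$.
\end{theorem}

The difficult part is factorization. In \cite{AFG19} it is obtained by refining Takahashi's parallel method \cite{Takahashi95}. Each calculus gets an indexed parallel reduction with a substitutivity lemma. Each of the four cases then gets an inessential parallel reduction, and its own inductive proofs of merge, split, and persistence.

\paragraph{This paper.}
We give a self-contained proof of Theorem~\ref{t:main} that needs none of these ingredients. All four reductions prefer redexes of small \emph{rank}, where the rank is a number that depends only on the position of the redex. We show that every sequence can be replaced by one whose ranks never decrease. In such a sequence the preferred steps automatically come first.

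\paragraph{Insertion.}
The core of the proof is Proposition~\ref{p:insertion}, which inserts one more step into a sorted sequence. The new step is moved in front of all deeper steps, and these are replayed after it. The replayed steps may be out of order. The key observation is that any two of them that are out of order act on \emph{disjoint} subterms, so they can simply be exchanged. There is thus no termination problem to solve, and a single induction on the length of the sequence is enough.

\paragraph{Related work.}
The shortest proofs of standardization that we know are those of Loader \cite{Loader98} and Kashima \cite{Kashima00}, which refine an argument by Xi \cite{Xi99}. They are the closest to ours, and we borrow from them the plan of absorbing one step at a time at the end of a well-ordered sequence. Loader and Kashima define an auxiliary inductive relation, and prove by separate inductions that it is reflexive, that it is closed under substitution, and that it absorbs $\beta$ steps. Standard sequences are then read back from its derivations. This serves the head and $\lo$ cases. Call-by-value has its own standardization proofs (Plotkin \cite{Plotkin75}, Crary \cite{Crary09}), and the $\lev$ case needs a further argument, since $\lev$-sequences need not be standard. Here the auxiliary relation and its inductions disappear, and one argument covers the four cases.

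Another route iterates head factorization, which must be proved first: see Mitschke \cite{Mitschke79} and Takahashi \cite{Takahashi95} for $\lo$, and Terui \cite{Terui07} and Accattoli \cite{Accattoli12} for reduction by levels. Faggian and Guerrieri \cite{FG21} treat call-by-name and call-by-value together, by using parallel reduction in the bang calculus and transferring the results along two translations.

Three more ingredients are not ours. Viewing standardization as sorting, up to the exchange of disjoint steps, is classical \cite{Klop80,GLM92,Terese}. The order in which we replay steps (the redex, then its body, then each copy of its argument) is the one that explains the index of parallel reduction in \cite[Sect.~3]{AFG19}. Finally, the short passage from factorization to normalization is the essential normalization argument of \cite[Sect.~2]{AFG19}, which we reproduce and do not claim to simplify.

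\paragraph{Proofs.}
We rely only on the three elementary facts listed in Sect.~\ref{s:calculus}. Everything else is proved in the text.

\section{The $\lambda$-Calculus, by Positions}\label{s:calculus}

Terms are given by $t::=x\mid\lambda x.t\mid ts$, up to renaming of bound variables. We write $t\sub xs$ for capture-avoiding substitution, and $C\plug t$ for the term obtained by filling the hole of the context $C$ with $t$. \emph{Values} are variables and abstractions.

We treat two calculi at once. In \emph{call-by-name} (CbN) every term is \emph{admissible}, and in \emph{call-by-value} (CbV) only values are. A \emph{redex} is a term $(\lambda x.a)b$ with $b$ admissible, and reduction is defined on redexes by
\[ C\plug{(\lambda x.a)b}\;\to\; C\plug{a\sub xb}. \]
Thus $\to$ is $\beta$ reduction in CbN and $\beta_v$ reduction in CbV.

\paragraph{Positions.}
A \emph{position} is a finite word over the letters $\pB$ (body of an abstraction), $\pL$ and $\pR$ (left and right subterm of an application). It describes a path from the root, and $\varepsilon$ is the empty word. Two positions are \emph{disjoint} if neither is a prefix of the other. The \emph{node} of $t$ at $p$ is one of ``variable'', ``abstraction'', ``application'', or ``absent''. We identify redexes and steps with their positions, and write $t\at p s$ for the step above when the hole of $C$ is at $p$.

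We use three basic facts.
\begin{enumerate}
\item \emph{Locality}: if $t\at ps$ and $p$ is not a prefix of $q$, then $t$ and $s$ have the same node at $q$.
\item \emph{Commutation}: two steps at disjoint positions can be performed in either order, at the same positions and with the same result.
\item \emph{Substitutivity}: if $t\at ps$ and $b$ is admissible, then $t\sub xb\at p s\sub xb$.
\end{enumerate}
The first two hold because a step replaces only the subterm at its position. The third is the usual substitutivity of $\beta$ and $\beta_v$.

\paragraph{Depth and ranks.}
The \emph{transparent} letters are $\pL$ in CbN, and $\pL$ and $\pR$ in CbV. They are chosen so that whether $q$ is a redex depends only on the nodes at $q$ and at $qX$, for $X$ transparent. The \emph{depth} $d(p)$ is the number of non-transparent letters in $p$. Note that $d(pq)=d(p)+d(q)$.

\begin{definition}[Rank]
A \emph{rank} is a function $\rho$ from positions to $[0,\infty]$ such that $\rho(p)\le\rho(pq)$ for all $p$ and $q$, with equality whenever $d(q)=0$.
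\end{definition}

Depth itself is a rank. The next lemma says that a step neither creates nor destroys anything of smaller rank.

\begin{lemma}[Stability]\label{l:stability}
Let $\rho$ be a rank, $t\at ps$, and $\rho(q)<\rho(p)$. Then $t$ and $s$ have the same node at $q$, and $q$ is a redex of $t$ if and only if it is a redex of $s$.
\end{lemma}
\begin{proof}
The positions $q$ and $qX$, for $X$ transparent, have rank $\rho(q)<\rho(p)$. So $p$ is a prefix of none of them, and locality applies. \qed
\end{proof}

\section{Sorting Reduction Sequences}\label{s:sorting}

A \emph{$\rho$-inversion} in a finite sequence is a pair of steps, not necessarily adjacent, of which the earlier one has strictly greater rank. A sequence is \emph{$\rho$-sorted} if it has no $\rho$-inversion.

\begin{lemma}[Exchange]\label{l:exchange}
If every $\rho$-inversion of a sequence $t\to^*s$ consists of disjoint steps, then the steps can be permuted into a $\rho$-sorted sequence from $t$ to $s$.
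\end{lemma}
\begin{proof}
An unsorted sequence has an inversion between adjacent steps. Exchange them by commutation. This removes one inversion and creates none, so we can repeat until none is left. \qed
\end{proof}

We sort by depth first, and then by an arbitrary rank.

\begin{proposition}[Insertion]\label{p:insertion}
If there is a $d$-sorted sequence from $t$ to $s$, and $s\at p s'$, then there is a $d$-sorted sequence from $t$ to $s'$.
\end{proposition}
\begin{proof}
\emph{Cut.} Write the sorted sequence as $t\to^*u\to^*s$, where the first part has the steps of depth at most $d(p)$ and the second part has the deeper ones. By stability, $p$ is a redex of every term from $u$ to $s$. So
\[ u=C\plug{(\lambda x.a)b}\qquad\text{and}\qquad s=C'\plug{(\lambda x.a')b'}, \]
with both holes at $p$ and $b$ admissible. No step of $u\to^*s$ is at a prefix of $p\pL$, because $d(p\pL)=d(p)$. Each of them is therefore in the body of the redex, in its argument, or disjoint from it. Collecting the steps of each kind gives three sequences
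\[ \sigma_a\colon a\to^*a',\qquad \sigma_b\colon b\to^*b',\qquad \sigma_C\colon C\to^*C'. \]
They are $d$-sorted, since adding or removing a common prefix shifts all depths by a constant.

\smallskip\noindent
\emph{Replay.} Contract $p$ already in $u$, and continue as follows:
\[ u\at p \underbrace{C\plug{a\sub xb}\to^*C\plug{a'\sub xb}\to^*C\plug{a'\sub x{b'}}\to^*C'\plug{a'\sub x{b'}}}_{\tau}=s'. \]
The sequence $\tau$ is made of $d$-sorted blocks. First comes $\sigma_a$, replayed at $p$ by substitutivity. Then comes a copy of $\sigma_b$, replayed at $pq$, for each position $q$ where $x$ occurs free in $a'$. Last comes $\sigma_C$. All the steps of $\tau$ have depth at least $d(p)$. Hence it is enough to sort $\tau$ by Lemma~\ref{l:exchange}, and to append the result to $t\to^*u\at p C\plug{a\sub xb}$.

\smallskip\noindent
\emph{Inversions are disjoint.} An inversion of $\tau$ involves two different blocks. The steps of $\sigma_C$ are disjoint from those of all the other blocks, and different copies of $\sigma_b$ act on disjoint subterms. It remains to consider an inversion between a step $pm$ coming from $\sigma_a$ and a step $pqn$ coming from the copy of $\sigma_b$ at $pq$.

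In this case $d(m)>d(q)$, so $m$ is not a prefix of $q$. Let $a''$ be the term of $\sigma_a$ in which this step $m$ is fired. As $\sigma_a$ is sorted, all its steps from $a''$ to $a'$ are deeper than $q$. By stability $a''$ has a variable at $q$, because $a'$ does. Since $m$ is a redex of $a''$, it follows that $q$ is not a prefix of $m$. Thus $m$ and $q$ are disjoint, and so are $pm$ and $pqn$. \qed
\end{proof}

\begin{example}
Let $I=\lambda z.z$. In CbN, the steps of
\[ (\lambda x.x(Iy))(II)\at{\pR}(\lambda x.x(Iy))I\at{\pL\pB\pR}(\lambda x.xy)I\at{\varepsilon}Iy \]
have depths $1,2,0$. Inserting the last step gives
\[ (\lambda x.x(Iy))(II)\at{\varepsilon}II(Iy)\at{\pR}IIy\at{\pL}Iy, \]
with depths $0,1,0$. The only inversion is between the disjoint steps $\pR$ and $\pL$.
\end{example}

\begin{theorem}[Sorting]\label{t:sorting}
Let $\rho$ be a rank. If $t\to^*s$, then there is a $\rho$-sorted sequence from $t$ to $s$.
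\end{theorem}
\begin{proof}
By induction on the length of $t\to^*s$, Proposition~\ref{p:insertion} gives a $d$-sorted sequence from $t$ to $s$. Consider in it a step $p$ and a later step $q$ with $\rho(p)>\rho(q)$. Then $p$ is not a prefix of $q$. Nor is $q$ a prefix of $p$: if $p=qm$, then $d(p)\le d(q)$ forces $d(m)=0$, and so $\rho(p)=\rho(q)$. Hence Lemma~\ref{l:exchange} applies. \qed
\end{proof}

\section{Factorization and Normalization, by Rank}\label{s:abstract}

In this section $\rho$ is any rank, in either calculus.

\begin{definition}[Reductions of a rank]
A redex of $t$ is \emph{essential} if its rank is finite and no redex of $t$ has a smaller rank. The reduction $\toe$ contracts an essential redex, and $\toi$ contracts a redex that is not essential.
\end{definition}

A term is $\toe$-normal exactly when it has no redex of finite rank. In particular, if $\rho$ takes only finite values, then $\toe$ and $\to$ have the same normal forms.

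\begin{theorem}[Factorization]\label{t:fact}
If $t\to^*s$ then $t\toe^*\cdot\toi^*s$.
\end{theorem}
\begin{proof}
Take a $\rho$-sorted sequence from $t$ to $s$, and suppose that it has an inessential step $u\at pu'$. We show that all later steps are inessential. If $\rho(p)=\infty$, they all have infinite rank. Otherwise $u$ has a redex $q$ with $\rho(q)<\rho(p)$. Every step from $u$ on has rank greater than $\rho(q)$. By stability $q$ remains a redex throughout, so none of these steps is essential. \qed
\end{proof}

We say that $\toe$ is \emph{diamond} if $t\toe t_1$ and $t\toe t_2$ with $t_1\ne t_2$ imply $t_1\toe t_3$ and $t_2\toe t_3$ for some $t_3$. Deterministic reductions are diamond.

\begin{theorem}[Normalization]\label{t:norm}
Let $\toe$ be diamond. If $t\to^*s$ and $s$ is $\toe$-normal, then there is no infinite $\toe$-sequence from $t$.
\end{theorem}
\begin{proof}
Factorization gives $t\toe^n u\toi^*s$ for some $n$ and $u$.
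\begin{enumerate}
\item \emph{Persistence.} If a term has an essential redex $q$, then each of its inessential steps has rank greater than $\rho(q)$, and preserves the redex $q$ by stability. So $\toi$ never leads from a term that is not $\toe$-normal to one that is. Hence $u$ is $\toe$-normal.

\item \emph{Uniform termination} (Newman \cite{Newman42}). We show by induction on $n$ that, for $u$ $\toe$-normal, $t\toe^nu$ and $t\toe t_2$ imply $n>0$ and $t_2\toe^{n-1}u$. As $t$ is not $\toe$-normal, $n>0$ and $t\toe t_1\toe^{n-1}u$. If $t_1=t_2$ we are done. Otherwise take $t_3$ from the diamond property. The induction hypothesis for $t_1$ gives $t_3\toe^{n-2}u$, so $t_2\toe^{n-1}u$.
\end{enumerate}
Therefore no $\toe$-sequence from $t$ has more than $n$ steps. \qed
\end{proof}

To prove Theorem~\ref{t:main}, it remains to exhibit a rank for each of the four reductions, and to check that the reduction is diamond.

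\section{Head Reduction, by Rank}\label{s:head}

The calculus is CbN. Head reduction $\to_h$ contracts the displayed redex in $\lambda x_1\dots\lambda x_i.(\lambda y.a)\,b\,t_1\dots t_j$, that is, a redex whose position is in $\pB^*\pL^*$. The reduction $\to_{\neg h}$ contracts a redex lying inside an argument or inside an applied abstraction. These are the positions that contain $\pR$ or the factor $\pL\pB$, which are exactly those outside $\pB^*\pL^*$. So $\to_h$ and $\to_{\neg h}$ are the reductions of
\[ \rho_h(p)=0\ \text{ if }p\in\pB^*\pL^*,\qquad \rho_h(p)=\infty\ \text{ otherwise.} \]
This is a rank, because $\pB^*\pL^*$ is closed under taking prefixes and under appending $\pL$. A term has at most one decomposition of the form above, so $\to_h$ is deterministic. Theorems~\ref{t:fact} and~\ref{t:norm} give the case $\es=h$ of Theorem~\ref{t:main}.

\section{Weak Call-by-Value Reduction, by Rank}\label{s:weak}

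The calculus is CbV. Weak reduction $\to_w$ contracts any redex that is not under an abstraction, and $\to_{\neg w}$ contracts any redex that is. They are the reductions of
\[ \rho_w(p)=0\ \text{ if $p$ contains no $\pB$},\qquad \rho_w(p)=\infty\ \text{ otherwise,} \]
which is a rank because $\pB$ is the only non-transparent letter.

Both immediate subterms of a redex are values, so a redex strictly inside another one is under an abstraction. Distinct weak redexes are therefore disjoint, and $\to_w$ is diamond by commutation. This gives the case $\es=w$.

\section{Leftmost-Outermost Reduction, by Rank}\label{s:lo}

The calculus is CbN. A redex $p$ \emph{precedes} a redex $q$ of the same term if $p$ is a proper prefix of $q$, or if $p=c\pL p'$ and $q=c\pR q'$ for some $c,p',q'$. This totally orders the redexes of a term. The reduction $\to_\lo$ contracts the first redex, and $\to_{\neg\lo}$ contracts any other.

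This agrees with the inference rules of \cite[Sect.~7]{AFG19}. Indeed, a redex is not the first exactly when it lies in the body or the argument of another redex, or in the argument of an application whose left subterm is not normal. These are the cases that the rules for $\to_{\neg\lo}$ list and the rules for $\to_\lo$ exclude.

Read a position as a binary fraction, with digit $0$ for $\pL$ and digit $1$ for $\pB$ and $\pR$:
\[ \rho_\lo(X_1\dots X_n)=\sum_{i\,:\,X_i\ne\pL}2^{-i}. \]
Appending digits does not decrease this number, and appending zeros does not change it. So $\rho_\lo$ is a rank, and it is finite.

\begin{proposition}[$\lo$ rank]
If $p$ precedes $q$ then $\rho_\lo(p)<\rho_\lo(q)$.
\end{proposition}
\begin{proof}
If $p$ is a proper prefix of $q$, then $q$ extends $p\pL\pB$ or $p\pR$, and so has an additional digit $1$. Otherwise $\rho_\lo(c\pL p')<\rho_\lo(c\pR)\le\rho_\lo(c\pR q')$, where the first inequality holds because $p'$ is finite. \qed
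\end{proof}

Thus $\to_\lo$ and $\to_{\neg\lo}$ are the reductions of $\rho_\lo$, and $\to_\lo$ is deterministic. This gives the case $\es=\lo$.

\section{Least-Level Reduction, by Rank}\label{s:ll}

The calculus is CbN. The \emph{level} of a redex is the number of arguments it lies in. The reduction $\to_\lev$ contracts any redex whose level is the least in the term, and $\to_{\neg\lev}$ contracts any redex of greater level. By definition, they are the reductions of the finite rank
\[ \rho_\lev(p)=\text{the number of letters $\pR$ in $p$.} \]

\begin{proposition}[$\lev$ diamond]
The reduction $\to_\lev$ is diamond.
\end{proposition}
\begin{proof}
Let $t\at pt_1$ and $t\at qt_2$ be distinct steps of least level $k$. Having the same level, neither redex lies in the argument of the other. There are two cases.
\begin{itemize}
\item \emph{The steps are disjoint.} Commutation joins $t_1$ and $t_2$ by steps at $q$ and $p$.
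\item \emph{One is in the body of the other}, say $q=p\pL\pB m$. Then $t=C\plug{(\lambda x.a)b}$ with $a\at ma'$, and by substitutivity
\[ t_1=C\plug{a\sub xb}\at{pm}C\plug{a'\sub xb}\xleftarrow{p}C\plug{(\lambda x.a')b}=t_2. \]
\end{itemize}
In both cases the two joining steps have level $k$. By stability, $t_1$ and $t_2$ have no redex of level below $k$, because $t$ has none. So the joining steps are $\to_\lev$-steps. \qed
\end{proof}

This gives the case $\es=\lev$, and completes the proof of Theorem~\ref{t:main}.

\section{Conclusions}

The four factorization theorems of \cite{AFG19} are instances of one sorting theorem. Duplication and erasure, the usual sources of difficulty, are handled once, in Proposition~\ref{p:insertion}. The passage from depth to any other rank only exchanges disjoint steps.

\paragraph{Range of application.}
Theorem~\ref{t:fact} holds for every rank, so factorization for a new reduction defined by a rank costs only the check of the two conditions on ranks. Normalization does need an additional hypothesis such as the diamond property: for the constant rank $0$, the essential reduction is $\to$ itself. Reductions that are not induced by a rank on positions fall outside the method as presented here.

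\end{document}
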